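\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Ergoregion trapping and scalar mode stability of rotating power law Kalb-Ramond geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study light trapping and superradiance in the rotating power law Kalb-Ramond geometry for every exponent $0<\lambda<2$, every nonnegative deformation and every subextremal spin. We show that all trapped photon orbits are spherical, unstable and nonsuperradiant, and we obtain in closed form the spin at which the photon region enters the ergoregion. The deformation lowers this spin in units of the mass but raises it in units of the extremal spin, so that the overlap disappears above a sharp threshold. An overlap always requires the horizon angular velocity to exceed the surface gravity. We then prove that the massless scalar wave equation has no growing mode and no real-frequency mode, whether or not the two regions overlap. The proof uses differential inequalities for the horizon function instead of an integral transformation. It therefore applies to a class of Kerr-like metrics containing all positive sums of power laws, and it also gives an upper bound on superradiant amplification.
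\end{abstract}

\maketitle

\section{Introduction}

The Kalb-Ramond (KR) two-form \cite{KR} can break local Lorentz symmetry when it acquires a vacuum value and couples nonminimally to curvature \cite{Altschul}. In this setting, Lessa \emph{et al.} \cite{Lessa} proposed a static black hole with metric function $1-2M/r+\Upsilon/r^{2/\lambda}$, while later work found branches with different asymptotics \cite{Yang}. Kumar, Ghosh and Wang \cite{Kumar} gave the rotating version of the power law metric, which belongs to the G\"urses-G\"ursey class \cite{GG}.

Hassanabadi and Luongo \cite{HL} recently computed the effective source of this geometry and compared its photon orbits with its ergoregion. For $\gamma=\Upsilon/M^{2/\lambda}=0.1$ and $\lambda=0.5,1,1.5$, they found numerically that the prograde light ring crosses the stationary limit surface at a smaller spin than in Kerr. The overlap of the two regions had been discussed for general axisymmetric black holes by Padhye, Paithankar and Kolekar \cite{Padhye}, who gave the critical spin for Kerr-Newman. Two questions remain. The first is what happens in the rest of the parameter space. The second is whether the geometry is stable, since a wave that is both trapped and amplified can grow exponentially.

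For Kerr, growing modes were excluded by Whiting \cite{Whiting}. Real frequencies were treated in Refs.~\cite{SR,AMPW}, and more recently by Fourier methods in Ref.~\cite{PV}. Civin \cite{Civin} extended the real-frequency scalar result to Kerr-Newman, which is the case $\lambda=1$. Hintz \cite{Hintz} proved scalar mode stability of subextremal Kerr-de Sitter black holes with multipliers that rest on explicit polynomial inequalities. In all these cases the horizon function is a polynomial. The property is not automatic, because Moschidis \cite{Moschidis} showed that short-range modifications of the Kerr problem can destroy it. Superradiance, scalar clouds and quasinormal frequencies of power law geometries have been studied, for example, in Refs.~\cite{Khodadi,Tokgoz}. To our knowledge, no proof of mode stability at arbitrary spin is available for $\lambda\ne1,2$.

Here we answer the first question, and the second for massless scalar waves, for all $0<\lambda<2$, $\Upsilon\ge0$ and subextremal spins. We find that the photon region meets the ergoregion exactly when
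\begin{equation}
 a^2>a_c^2=\frac{r_0\,[r_0-(2-\lambda)M]}{4\lambda},
 \label{eq:acintro}
\end{equation}
where $r_0$ is the horizon radius of the static seed. This proves the trend seen in Ref.~\cite{HL} and also shows its limit: above a threshold $\gamma_*(\lambda)$, no black hole spins fast enough to satisfy Eq.~\eqref{eq:acintro}. Our main result is that there is no scalar mode with $\Im\omega\ge0$ anywhere in this parameter range.

Section II isolates the properties of the geometry that we need. Section III treats the photon region and its overlap with the ergoregion. Section IV excludes real-frequency modes and bounds the superradiant gain, and Sec.~V excludes growing modes. Section VI contains our conclusions.

\section{Rotating geometry and admissible sources}

\subsection{Metric and differential inequalities}

We take $G=c=1$ and $a\ge0$, and consider
\begin{equation}
 \dd s^2=-\frac{\Delta}{\Sigma}(\dd t-a\sin^2\theta\,\dd\phi)^2
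 +\frac{\Sigma}{\Delta}\dd r^2+\Sigma\,\dd\theta^2
 +\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)\dd\phi-a\,\dd t\right]^2,
 \label{eq:metric}
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2r\,m(r)$. The power law geometry has
\begin{equation}
 m(r)=M-\frac{\Upsilon}{2}r^{1-p},\qquad p=\frac2\lambda>1,\qquad\Upsilon\ge0.
 \label{eq:power}
\end{equation}
Subextremal means that the largest root $r_+>0$ of $\Delta$ is simple. As in Ref.~\cite{HL}, we treat the metric as a given background. Nothing below uses the KR field equations.

Primes denote $r$ derivatives unless stated otherwise. We set
\begin{equation}
 y=r-r_+,\qquad s=r^2,\qquad \sigma=\sqrt\Delta,\qquad D=\min\{\Delta,y^2\}.
\end{equation}
We call a subextremal geometry \emph{admissible} if $m$ is smooth on $[r_+,\infty)$, if $m=M+O(r^{-\epsilon})$ for some $\epsilon>0$ with the corresponding decay of all derivatives, and if for $r>r_+$
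\begin{align}
 &m'\ge0,\qquad m''\le0,\label{eq:A}\\
 &y\Delta'-2\Delta\le\frac{yD}{3r},\label{eq:B}\\
 &\partial_s^2\sigma<0.\label{eq:C}
\end{align}
On the equatorial plane the effective source has $8\pi\rho=2m'/r^2$ and $8\pi p_\perp=-m''/r$ \cite{HL}. Thus Eq.~\eqref{eq:A} says that the density and the transverse pressure are nonnegative there. Equation~\eqref{eq:B} limits how much faster than $y^2$ the function $\Delta$ can grow. The photon analysis will use Eqs.~\eqref{eq:A} and \eqref{eq:C}, and the wave analysis only Eqs.~\eqref{eq:A} and \eqref{eq:B}.

These conditions are scale invariant, so we use units with $r_+=1$ unless stated otherwise. Then
\begin{equation}
 2m(1)=1+a^2,\qquad \tau\equiv\Delta'(1)=1-a^2-2m'(1)>0.
 \label{eq:tau}
\end{equation}
By Eq.~\eqref{eq:A}, the function $\Delta/r=r+a^2/r-2m$ is convex. It vanishes at $r=1$ with slope $\tau$, so it is also increasing. Together with $2rm>a^2$, this gives
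\begin{equation}
 a<1,\qquad \Delta'>0,\qquad\Delta''>0,\qquad \Delta<r^2
 \label{eq:basic}
\end{equation}
in the exterior.

\subsection{Power laws and their superpositions}

We now check admissibility for every finite sum $m=M-\frac12\sum_i\Upsilon_ir^{1-p_i}$ with $p_i>1$ and $\Upsilon_i\ge0$. The falloff and Eq.~\eqref{eq:A} are immediate. Define
\begin{equation}
 \Delta_p=r\int_1^r(1-t^{-p})\,\dd t,\qquad B_p=\frac{r\Delta_p'}{\Delta_p},\qquad 1\le p\le\infty,
\end{equation}
so that $\Delta_1=r(y-\ln r)$, $\Delta_2=y^2$ and $\Delta_\infty=ry$. Integrating $(\Delta/r)'$ from the horizon gives
\begin{equation}
 \Delta=\tau\Delta_\infty+a^2\Delta_2+\sum_i\mu_i\Delta_{p_i},\qquad \mu_i=(p_i-1)\Upsilon_i.
 \label{eq:mixture}
\end{equation}
The weights are nonnegative and add up to one by Eq.~\eqref{eq:tau}.

For $t>1$, the logarithmic derivative $t\partial_t\ln(1-t^{-p})=p/(t^p-1)$ decreases with $p$. Hence, for $p>\tilde p$, the ratio of the integrands of $\Delta_p$ and $\Delta_{\tilde p}$ is decreasing, and so is $\Delta_p/\Delta_{\tilde p}$. It follows that $B_p$ decreases with $p$. In particular,
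\begin{equation}
 B_p\le B_2=\frac{2r}{y}\quad(p\ge2),\qquad
 B_p\le B_1=1+\frac{y}{y-\ln r}\le\frac{2r}{y}+\frac13\quad(p\ge1).
\end{equation}
The last inequality is equivalent to $y-\ln(1+y)\ge3y^2/(6+4y)$. Both sides of this vanish at $y=0$, and their derivatives differ by $y^3/[(1+y)(3+2y)^2]\ge0$.

Let $\Delta_<$ be the part of Eq.~\eqref{eq:mixture} with $p_i<2$. The bounds on $B_p$ give $y\Delta'-2\Delta\le y\Delta_</(3r)$. Moreover $\Delta_<\le\Delta$, and $\Delta_<\le y^2$ because $\Delta_p\le\Delta_2$ for $p\le2$. This proves Eq.~\eqref{eq:B}.

Finally, for $r\ge1$ and $p>1$,
\begin{equation}
 \partial_s^3\Delta_p=\frac{p\,[(4-p^2)r^{1-p}-3]}{8(p-1)r^5}<0,\qquad
 \partial_s^3\Delta_\infty=-\frac{3}{8r^5}<0.
\end{equation}
The combination $4\sigma^3\sigma_{ss}=2\Delta\Delta_{ss}-\Delta_s^2$ is negative at the horizon and has $s$ derivative $2\Delta\Delta_{sss}\le0$. This proves Eq.~\eqref{eq:C}. Therefore \emph{every subextremal power law geometry \eqref{eq:power}, and every positive finite superposition of such deformations, is admissible.} The limit $\lambda=2$ is Kerr with a shifted mass and is covered by $\Upsilon=0$.

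\section{Null geodesics and photon region}

A photon with energy $E$ and axial angular momentum $L_z$ obeys
\begin{equation}
 \Sigma^2\dot r^2=K^2-\mathcal C\Delta,\qquad K=E(r^2+a^2)-aL_z,\qquad
 \mathcal C=p_\theta^2+\left(\frac{L_z}{\sin\theta}-aE\sin\theta\right)^2,
\end{equation}
where $\mathcal C\ge0$ is conserved. The vector $(r^2+a^2)\partial_t+a\partial_\phi$ is timelike in the exterior, so $K>0$ along future-directed rays. We call a ray trapped if $r$ stays in a compact subset of $(r_+,\infty)$ in both time directions. Rays with $\mathcal C=0$ have monotone $r$ and are not trapped, so we normalize $\mathcal C=1$.

The allowed radii are those with $K-\sigma\ge0$. Since $K$ is affine in $s$, Eq.~\eqref{eq:C} makes $K-\sigma$ strictly convex in $s$. No allowed interval can then lie between two turning points, and a trapped ray must sit at a double zero,
\begin{equation}
 K=\sigma,\qquad E=\sigma_s.
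 \label{eq:tangent}
\end{equation}
This zero is a nondegenerate minimum of $K^2-\Delta$, so the orbit is radially unstable. Strict convexity also makes $K-\sigma$ positive at $r=1$, where it equals $(1+a^2)(E-\Omega_HL_z)$ with $\Omega_H=a/(1+a^2)$. Thus \emph{every trapped photon orbit is spherical and unstable, and has $E>0$ and $E>\Omega_HL_z$.} In particular it lies outside the superradiant range $0<E<\Omega_HL_z$. The corresponding fact for Kerr is central to Ref.~\cite{DRSR}.

For $a>0$, inserting Eq.~\eqref{eq:tangent} into $p_\theta^2\ge0$ gives the photon region in its usual form \cite{GPL},
\begin{equation}
 |\Sigma\,\sigma_s-\sigma|\le a\sin\theta.
 \label{eq:region}
\end{equation}
On the equator this reads $|P|\le a$, where
\begin{equation}
 P=s\sigma_s-\sigma=\frac{r\Delta'-4\Delta}{4\sqrt\Delta},\qquad P_s=s\sigma_{ss}<0.
\end{equation}
The function $P$ decreases from $+\infty$ to $-\infty$. Hence there is exactly one prograde equatorial light ring, with $P(r_{\rm pro})=a$, and one retrograde ring, with $P(r_{\rm retro})=-a$. Since $\Sigma\sigma_s-\sigma\ge P$, every point of the photon region has $r\ge r_{\rm pro}$.

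\subsection{Exact critical spin}

The ergoregion is the set $\Delta<a^2\sin^2\theta$. Its largest radius is reached on the equator, at the root $r_0$ of $\Delta=a^2$. This root satisfies $r_0=2m(r_0)$ and does not depend on the spin. The photon region therefore meets the ergoregion exactly when $r_{\rm pro}<r_0$, that is, when $P(r_0)<a$. Now
\begin{equation}
 P(r_0)=\frac{r_0\Delta'(r_0)}{4a}-a.
\end{equation}
This exceeds $-a$, so the retrograde ring is always outside the ergoregion. Using $\Delta'(r_0)=r_0[1-2m'(r_0)]$, we conclude that \emph{the two regions overlap if and only if}
\begin{equation}
 a>a_c,\qquad a_c^2=\frac{r_0\Delta'(r_0)}{8}=\frac{r_0^2}{8}\,[1-2m'(r_0)].
 \label{eq:ac}
\end{equation}
Since $r_0\le2M$ and $m'\ge0$, every admissible geometry has $a_c\le M/\sqrt2$, the Kerr value.

For the power law, $\Upsilon r_0^{1-p}=2M-r_0$ turns Eq.~\eqref{eq:ac} into Eq.~\eqref{eq:acintro}. At fixed $M$ and $\lambda$, the radius $r_0$ decreases strictly with $\Upsilon$, and so does $a_c$. As a check, take the radii $r_0/M=1.98726$, $1.94868$, $1.91954$ tabulated in Ref.~\cite{HL} for $\lambda=0.5,1,1.5$. Equation~\eqref{eq:acintro} gives $a_c/M\simeq0.6958$, $0.6798$, $0.6739$, which are the crossings reported there.

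\subsection{A necessary condition at the horizon}

The surface gravity is $2\pi T_H=\tau/[2(1+a^2)]$. Suppose that $\Omega_H\le2\pi T_H$, that is, $\tau\ge2a$. Equation~\eqref{eq:tau} then gives $a^2+2a\le1$, while Eq.~\eqref{eq:A} gives
\begin{equation}
 r_0\ge2m(1)=1+a^2,\qquad 1-2m'(r_0)\ge\tau+a^2\ge2a+a^2.
\end{equation}
Consequently,
\begin{equation}
 8(a_c^2-a^2)\ge(1+a^2)^2(2a+a^2)-8a^2=a(1-2a-a^2)(2-3a-a^3)\ge0,
\end{equation}
where the last factor is positive because $a\le\sqrt2-1$. Hence \emph{photons can be trapped in the ergoregion only if}
\begin{equation}
 \Omega_H>2\pi T_H.
 \label{eq:OmegaT}
\end{equation}
The constant cannot be improved. For Kerr, Eqs.~\eqref{eq:ac} and \eqref{eq:OmegaT} both reduce to $a/r_+>\sqrt2-1$.

\subsection{Disappearance of the overlap}

The deformation also lowers the extremal spin $a_e$, so $a_c$ must be compared with $a_e$. Consider Eq.~\eqref{eq:power} with $\Upsilon>0$. The function $\Delta-a^2$ has at most one local minimum $r_e$, because $\Delta''$ changes sign at most once. Subextremal black holes exist when this minimum is negative, and they have $a<a_e$, where $-a_e^2$ is the minimum value. In this subsection we use units with $r_e=1$ and write $y=r-1$. With $\mu=(p-1)\Upsilon\in(0,1)$,
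\begin{equation}
 a_e^2=1-\mu,\qquad M=1+\frac{(2-p)\mu}{2(p-1)},\qquad \gamma=\frac{\mu}{(p-1)M^p}.
 \label{eq:gammamu}
\end{equation}
Since $\dd\ln\gamma/\dd\mu=[2-(2-p)\mu]/(2M\mu)>0$, the parameter $\gamma$ increases with $\mu$ from $0$ to $\gamma_{\max}=\lambda(2-\lambda)^{p-1}$.

The extremal horizon function is $(1-\mu)y^2+\mu\Delta_p$, and it equals $a_e^2$ at $r_0=1+y_0$. Therefore
\begin{equation}
 \frac{\mu}{1-\mu}=\frac{1-y_0^2}{\Delta_p(1+y_0)},
 \label{eq:muy}
\end{equation}
and $y_0$ decreases from $1$ to $0$ as $\gamma$ increases. Equation~\eqref{eq:ac} becomes
\begin{equation}
 \frac{8a_c^2}{a_e^2}=\Xi(y_0),\qquad \Xi(y)=2y(1+y)+(1-y^2)B_p(1+y).
\end{equation}
We have $B_p>B_\infty=2+1/y$. We also have $B_p'\le0$. Indeed, $\Delta_p/r=\int_0^{\ln r}e^{t}(1-e^{-pt})\dd t$ is the primitive of a log-concave function, and so is log-concave in $\ln r$. For $0<y<1$ it follows that
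\begin{equation}
 \Xi'=2+4y-2yB_p+(1-y^2)B_p'<0,\qquad \Xi(0^+)=\infty,\qquad\Xi(1)=4.
\end{equation}
Thus $a_c/a_e$ increases strictly with $\gamma$, from $1/\sqrt2$ to infinity.

Let $\gamma_*(\lambda)$ be the value given by Eqs.~\eqref{eq:gammamu} and \eqref{eq:muy} at the unique root of $\Xi=8$. Then \emph{for $\gamma<\gamma_*$ the overlap occurs in the nonempty range $a_c<a<a_e$, while for $\gamma_*\le\gamma<\gamma_{\max}$ it occurs at no subextremal spin.} For $\lambda=1$ one has $\Xi=2(1+y)/y$. Hence $y_0=1/3$ at the threshold and $\gamma_*=8/9$, to be compared with $\gamma_{\max}=1$.

\section{Scalar waves and rotational energy extraction}

The absence of superradiant trapped rays is a statement about geometric optics and does not exclude modes of finite frequency. We now treat all frequencies.

\subsection{Separated equations and modes}

We write $\Psi=e^{-i\omega t+in\phi}Y(\theta)R(r)$, with $n\in\mathbb Z$, and define $\partial_x=\Delta\partial_r$. The equation $\Box\Psi=0$ separates into
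\begin{align}
 &R_{xx}+QR=0,\qquad Q=K^2-L\Delta,\qquad K=\omega(r^2+b^2)-bn,\label{eq:radial}\\
 &\mathcal LY\equiv-\frac{1}{\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta Y)
 +\left(\frac{n}{\sin\theta}-b\omega\sin\theta\right)^2Y=LY,\label{eq:angular}
\end{align}
with $b=a$. For use in Sec.~V we allow any $b\in[0,a]$, keeping $\Delta$ fixed. For $Y$ regular on the axis and normalized with weight $\sin\theta$,
\begin{equation}
 L=\Lambda-2bn\omega+b^2\omega^2\varsigma,
 \label{eq:L}
\end{equation}
where $\varsigma=\int|Y|^2\sin^3\theta\,\dd\theta\in(0,1)$ and
\begin{equation}
 \Lambda=\int_0^\pi\left(|\partial_\theta Y|^2+\frac{n^2|Y|^2}{\sin^2\theta}\right)\sin\theta\,\dd\theta\ge|n|(|n|+1).
\end{equation}

Let $\dd r_*=(r^2+b^2)\dd r/\Delta$ and $u=\sqrt{r^2+b^2}\,R$. Then $\partial_{r_*}^2u+(\omega^2-V)u=0$, with
\begin{equation}
 V=\omega^2-\frac{Q}{(r^2+b^2)^2}+\frac{\partial_{r_*}^2\sqrt{r^2+b^2}}{\sqrt{r^2+b^2}}.
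 \label{eq:V}
\end{equation}
At the horizon, $\omega^2-V$ tends exponentially to $(\omega-n\Omega_b)^2$, where $\Omega_b=b/(1+b^2)$. At infinity, $V=O(r_*^{-2})$ and $\partial_{r_*}V=O(r_*^{-3})$. The standard Volterra construction \cite{Olver} gives, for $\Im\omega\ge0$, unique solutions with
\begin{equation}
 u_H\sim e^{-i(\omega-n\Omega_b)r_*}\quad(r_*\to-\infty),\qquad
 u_\infty\sim e^{i\omega r_*}\quad(r_*\to+\infty),
\end{equation}
where the second requires $\omega\neq0$. Both solutions and their first derivatives are continuous in $(\omega,L,b)$, entire in $L$, and holomorphic in $\omega$ for $\Im\omega>0$. The function $\tilde u=e^{-i\omega r_*}u_\infty$ satisfies
\begin{equation}
 \partial_{r_*}^2\tilde u+2i\omega\,\partial_{r_*}\tilde u=V\tilde u,\qquad \tilde u\to1,\qquad\partial_{r_*}\tilde u=O(r_*^{-2}).
 \label{eq:utilde}
\end{equation}
We also record the identity
\begin{equation}
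 \bar RR_x=\bar u\,\partial_{r_*}u-\frac{r\Delta}{(r^2+b^2)^2}|u|^2.
 \label{eq:RRx}
\end{equation}

A \emph{mode} with $\omega\ne0$ is a zero of the Wronskian
\begin{equation}
 \mathcal W(\omega,L,b)=R_H\partial_xR_\infty-R_\infty\partial_xR_H
\end{equation}
at an eigenvalue $L$ of $\mathcal L$. A mode with $\omega=0$ is a solution $R_H$ with $R=O(r^{-1})$ and $R'=O(r^{-2})$ at infinity.

For real $\omega$, the eigenvalue $L$ is real and the flux $\mathcal J=\Im(\bar RR_x)$ is constant. It equals $n\Omega_b-\omega$ for $R_H$ and $\omega$ for $R_\infty$. A mode with real $\omega\neq0$ thus requires $\omega(n\Omega_b-\omega)>0$.

At $\omega=0$, suppose only that $\bar R_H\partial_xR_H\to0$ along some sequence $r\to\infty$. The flux then gives $bn=0$, so that $K=0$ and $L\ge0$. Integrating Eq.~\eqref{eq:radial} against $\bar R_H$ gives
\begin{equation}
 \int_1^\infty\left(\Delta|R_H'|^2+L|R_H|^2\right)\dd r=0.
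 \label{eq:static}
\end{equation}
Hence $L=0$ and $R_H$ is constant, which is not a mode.

Up to complex conjugation, the only real frequencies left are the superradiant ones, $n\ge1$ and $0<\omega<n\Omega_b$. For these, Eq.~\eqref{eq:L} and $b<1$ give
\begin{equation}
 L>n(n+1)-\frac{2b^2n^2}{1+b^2}>1,\qquad K=\omega k,\qquad k=r^2-r_1^2,\qquad r_1>1.
 \label{eq:super}
\end{equation}
We will show that $|R_H|$ is strictly increasing at $r_1$, whereas $|R_\infty|$ is not. Hintz \cite{Hintz} makes a comparison of this kind, also at the zero of $K$, for Kerr-de Sitter. We obtain the two signs by a different method, which needs no explicit form of $\Delta$.

\subsection{Monotonicity from a convex wavelength}

The following observation is in the spirit of Hartman's monotonicity theorems for the modulus of oscillatory solutions \cite{Hartman}. Let $v(\zeta)$ solve $v_{\zeta\zeta}+v/g^2=0$ on an open interval, with
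\begin{equation}
 g>0,\qquad g_{\zeta\zeta}>0,\qquad \mathcal J=\Im(\bar vv_\zeta)>0.
\end{equation}
Define
\begin{equation}
 X=\Re(\bar vv_\zeta),\qquad \mathcal H=g|v_\zeta|^2+\frac{|v|^2}{g}-g_\zeta X.
\end{equation}
Differentiation gives
\begin{equation}
 \mathcal H_\zeta=-g_{\zeta\zeta}X.
 \label{eq:Hprime}
\end{equation}
At any zero of $X$ we have $\mathcal H\ge2|v||v_\zeta|=2\mathcal J$.

Suppose that $\mathcal H\to2\mathcal J$ at the left end of the interval and that $X>0$ near that end. At a first zero of $X$, Eq.~\eqref{eq:Hprime} would give $\mathcal H<2\mathcal J$, which is impossible. Hence \emph{$X>0$ on the whole interval}. By reflection, \emph{if $\mathcal H\to2\mathcal J$ at the right end and $X<0$ near that end, then $X<0$ on the whole interval.}

\subsection{The horizon solution}

On $(1,r_1)$ we have $K<0$, $K'>0$ and $K''>0$. With Eq.~\eqref{eq:basic}, this gives
\begin{equation}
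 Q'<2KK'<0,\qquad Q''\le2K'^2,\qquad(\Delta Q')'\le2\Delta K'^2.
\end{equation}
Since $Q(1)>0>Q(r_1)$, there is a single turning point $r_t\in(1,r_1)$. On $(1,r_t)$ we take $\zeta=x$, $v=R_H$ and $g=Q^{-1/2}$. Then
\begin{equation}
 4Q^{5/2}g_{xx}=\Delta\left[3\Delta Q'^2-2Q(\Delta Q')'\right]\ge\Delta^2K'^2(12K^2-4Q)>0,
\end{equation}
because $Q<K^2$.

At the horizon, $g\to1/|K(1)|$, $g_x\to0$ and $|K(1)||R_H|^2\to\mathcal J$. To find the sign of $X$ there, put $z=R_x/R$, which obeys $\Delta z'+z^2+Q=0$. The Frobenius expansion of $R_H$ gives
\begin{equation}
 z_H=-iK(1)-\frac{Q'(1)}{\tau-2iK(1)}\,y+O(y^2).
\end{equation}
Hence $\mathcal H\to2\mathcal J$, and $X=|R_H|^2\Re z_H>0$ near the horizon. By Sec.~IV\,B, $X>0$ on $(1,r_t)$.

On $(r_t,r_1)$ we have $Q<0$, and so
\begin{equation}
 X_x=|R_x|^2+|Q||R|^2\ge2\sqrt{|Q|}\,\sqrt{X^2+\mathcal J^2}.
\end{equation}
Integrating from $X(r_t)\ge0$, we obtain
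\begin{equation}
 \frac{\Re z_H(r_1)}{\Im z_H(r_1)}=\frac{X(r_1)}{\mathcal J}\ge\sinh2I>0,\qquad
 I=\int_{r_t}^{r_1}\frac{\sqrt{L\Delta-K^2}}{\Delta}\,\dd r.
 \label{eq:inner}
\end{equation}

\subsection{The outgoing solution}

For $r>r_1$ we first remove the term $L\Delta$ from the equation. Let $\psi$ solve
\begin{equation}
 (\Delta\psi')'=L\psi,\qquad\psi(r_1)=1,\qquad\psi'(r_1)=0,
\end{equation}
and put $\chi=\Delta\psi'/\psi$. Then $\chi'=L-\chi^2/\Delta$ and $0<\chi<Lr$ for $r>r_1$. With $\dd\zeta=\dd x/\psi^2$ and $v=R_\infty/\psi$, Eq.~\eqref{eq:radial} becomes
\begin{equation}
 v_{\zeta\zeta}+\frac{v}{g^2}=0,\qquad g=\frac{1}{K\psi^2}.
\end{equation}
The flux of $v$ is $\omega$. Moreover,
\begin{equation}
 g_\zeta=-\frac{2}{\omega}(h+rw),\qquad h=\frac{\chi}{k},\qquad w=\frac{\Delta}{k^2}.
\end{equation}
Convexity of $g$ is therefore the statement $(h+rw)'<0$. We prove it by bounding the two terms separately.

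Put $k_0=r^2-1>k$ and $B=r\Delta'/\Delta$. Equation~\eqref{eq:B} gives $B\le2r/y+1/3$. Since $4r^2/k_0=2r/y+2r/(r+1)$, it follows that
\begin{equation}
 -\frac{rw'}{w}=\frac{4r^2}{k}-B>\frac{4r^2}{k_0}-B\ge\frac{2r}{r+1}-\frac13>\frac23.
 \label{eq:delta}
\end{equation}
In particular, $r^{2/3}w$ is decreasing.

The function $h$ is positive, is smooth up to $r_1$, and satisfies
\begin{equation}
 kh'=L-\frac{h^2}{w}-2rh.
 \label{eq:h}
\end{equation}
In terms of $H=r^{1/3}h$, this reads
\begin{equation}
 -kr^{-1/3}H'=F(r,H)\equiv\frac{H^2}{r^{2/3}w}+\frac H3\left(5r^{2/3}+r_1^2r^{-4/3}\right)-L.
\end{equation}
For $r>r_1$ and $H>0$, both partial derivatives $F_r$ and $F_H$ are positive. The function $N(r)=F(r,H(r))$ vanishes at $r_1$, because $k$ does. It obeys
\begin{equation}
 N'=F_r-F_H\,\frac{r^{1/3}N}{k},
\end{equation}
so $N'>0$ wherever $N\le0$. If $N\le0$ at some $r>r_1$, following $N$ inward would give $N(r_1)<0$. Hence $N>0$, which means $h'<-h/(3r)$.

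Equation~\eqref{eq:h} now gives $h^2/w+2rh>L>1$. Define $w_0=D/k_0^2$, which satisfies $w_0\le w$ and $w_0\le(r+1)^{-2}$. If $h\le w_0$, we would have $h^2/w+2rh\le(1+2r)w_0<1$. Therefore $h>w_0$, and
\begin{equation}
 h'<-\frac{w_0}{3r}.
 \label{eq:hbound}
\end{equation}

For the second term, we have
\begin{equation}
 (rw)'=\frac{(1+B)\Delta}{k^2}-\frac{4r^2\Delta}{k^3}.
\end{equation}
At fixed $r$, the derivative of the right side with respect to $k$ is $\Delta k^{-3}[12r^2/k-2(1+B)]$. By Eq.~\eqref{eq:delta}, this is positive for all $0<k\le k_0$. We may thus replace $k$ by $k_0$ and use Eq.~\eqref{eq:B} once more:
\begin{equation}
 (rw)'\le\frac1{k_0^2}\left[\frac ry(y\Delta'-2\Delta)-\frac{y\Delta}{r+1}\right]
 \le w_0\left(\frac13-\frac{y}{r+1}\right).
 \label{eq:wbound}
\end{equation}
Adding Eqs.~\eqref{eq:hbound} and \eqref{eq:wbound}, we find
\begin{equation}
 (h+rw)'<-w_0\,\frac{(r-1)(2r-1)}{3r(r+1)}<0,
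\end{equation}
which is the required convexity.

It remains to examine the end $r\to\infty$. In the original variables,
\begin{equation}
 X=\Re(\bar RR_x)-\chi|R|^2,\qquad
 \mathcal H=\frac{|R_x-\chi R|^2}{K}+K|R|^2+\frac2\omega(h+rw)X.
\end{equation}
Equations~\eqref{eq:utilde} and \eqref{eq:RRx} give $\Re(\bar RR_x)=-r^{-1}[1+o(1)]$, so $X<0$ at large $r$. Furthermore, $R_x-\chi R=i\omega ru+O(1)$, while $X$ and $h+rw$ are $O(r^{-1})$. Hence $\mathcal H\to2\omega=2\mathcal J$. By Sec.~IV\,B, $X<0$ for all $r>r_1$. Since $\chi(r_1)=0$, we conclude that
\begin{equation}
 \Re z_\infty(r_1)\le0.
 \label{eq:outer}
\end{equation}

Equations~\eqref{eq:inner} and \eqref{eq:outer} show that $R_H$ and $R_\infty$ are not proportional. Thus \emph{an admissible geometry has no mode of real frequency, for any $b\in[0,a]$.}

\subsection{Bound on superradiant amplification}

For a superradiant frequency, write $u_H=A_{\rm in}\bar u_\infty+A_{\rm out}u_\infty$. The gain is $Z=|A_{\rm out}/A_{\rm in}|^2-1$. Flux conservation and $|\mathcal W|=2\omega|A_{\rm in}|$ give $Z=4\omega(n\Omega_b-\omega)/|\mathcal W|^2$. We also have $\mathcal W=R_HR_\infty(z_\infty-z_H)$, and $|R|^2\Im z=\mathcal J$ for each solution. Therefore
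\begin{equation}
 Z=\frac{4\Im z_H\,\Im z_\infty}{|z_H-z_\infty|^2}.
\end{equation}
At $r_1$, the signs found above imply
\begin{equation}
 |z_H-z_\infty|^2\ge(\Re z_H)^2+(\Im z_H-\Im z_\infty)^2\ge2\Im z_\infty\,(|z_H|-\Im z_H).
\end{equation}
Equation~\eqref{eq:inner} gives $|z_H|\ge\Im z_H\cosh2I$, and so
\begin{equation}
 Z\le\frac{1}{\sinh^2I}.
 \label{eq:gain}
\end{equation}
Although $I$ is a barrier integral of WKB type, Eq.~\eqref{eq:gain} involves no approximation and holds for every superradiant partial wave. Bounds of a different form are known for Kerr-Newman \cite{BNV}.

\section{Absence of growing modes}

We pass from the real axis to the upper half plane by continuity, following the strategy of Hartle and Wilkins \cite{HW}. The continuity parameter is $b$. We must show that modes can neither come in from infinity nor emerge from $\omega=0$.

\subsection{Large and small frequencies}

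A mode with $\Im\omega>0$ decays exponentially in $|r_*|$ at both ends. We multiply Eq.~\eqref{eq:radial} by $\bar R/\Delta$, integrate over $r$, and use Eq.~\eqref{eq:L}, as in Ref.~\cite{DI}. The result is $c_2\omega^2+c_1\omega+c_0=0$, where $c_1$ is real and
\begin{align}
 c_2&=\int_1^\infty\left[(r^2+b^2)^2-b^2\varsigma\Delta\right]\frac{|R|^2}{\Delta}\,\dd r
 \ge\int_1^\infty\frac{|R|^2}{\Delta}\,\dd r,\\
 c_0&=b^2n^2\int_1^\infty\frac{|R|^2}{\Delta}\,\dd r-\int_1^\infty\left(\Delta|R'|^2+\Lambda|R|^2\right)\dd r.
\end{align}
The bound on $c_2$ uses $\Delta<r^2$. Since $\omega$ is a nonreal root of a real quadratic,
\begin{equation}
 |\omega|^2=\frac{c_0}{c_2}<b^2n^2.
 \label{eq:disc}
\end{equation}
There are thus no growing modes when $b=0$ or $n=0$. From now on we fix $n\ne0$.

Suppose next that there is a sequence of modes with $0\neq\omega_j\to0$, $\Im\omega_j\ge0$ and bounded $L_j$. The operator $\mathcal L$ differs from the associated Legendre operator by the bounded term
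\begin{equation}
 -2bn\omega+b^2\omega^2\sin^2\theta.
 \label{eq:pert}
\end{equation}
Along a subsequence, therefore, $b_j$ converges and $L_j\to L_0=l(l+1)\ge2$. By Eq.~\eqref{eq:V}, there is a fixed $\varrho>0$ such that
\begin{equation}
 \left|V_j-\frac{L_0}{r_*^2}\right|\le\frac{1}{2r_*^2}
\end{equation}
for $r_*\ge\varrho$ and all large $j$.

Let $\tilde u=e^{-i\omega_jr_*}u_H$. It is a multiple of the function in Eq.~\eqref{eq:utilde}, because we are at a mode. We multiply that equation by $2r_*\partial_{r_*}\bar{\tilde u}$, a multiplier of the type introduced in Ref.~\cite{DR}, and integrate the real part from $\varrho$ to infinity. With primes now denoting $r_*$ derivatives, this gives
\begin{equation}
 \varrho|\tilde u'(\varrho)|^2+\int_\varrho^\infty\left[(1+4r_*\Im\omega_j)|\tilde u'|^2+\frac{L_0|\tilde u|^2}{r_*^2}\right]\dd r_*
 \le\frac{L_0|\tilde u(\varrho)|^2}{\varrho}+\int_\varrho^\infty\frac{|\tilde u||\tilde u'|}{r_*}\,\dd r_*.
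\end{equation}
Absorbing the last term, we obtain
\begin{equation}
 \int_\varrho^\infty\left(|\tilde u'|^2+\frac{|\tilde u|^2}{r_*^2}\right)\dd r_*\le\frac{2L_0|\tilde u(\varrho)|^2}{\varrho}.
\end{equation}
The solution $u_H$ is continuous in its parameters at $\omega=0$. By Fatou's lemma, the same integral is finite for the limiting stationary solution. Equation~\eqref{eq:RRx} then gives $\int^\infty|\bar RR_x|\,\dd r_*/r_*<\infty$, so $\bar RR_x\to0$ along a sequence of radii. The argument leading to Eq.~\eqref{eq:static} forces $L_0=0$, a contradiction. Hence modes with bounded $L$ stay away from $\omega=0$, uniformly in $b$.

\subsection{Counting the modes}

Let $\omega_{\max}=a|n|+1$. For $|\omega|\le\omega_{\max}$ and $0\le b\le a$, the norm of the term \eqref{eq:pert} is at most some constant $C$. Choose an integer $\ell>\max\{C,|n|\}$. The circle $|L|=\ell^2$ is at distance $\ell$ from the Legendre spectrum, so it never meets the spectrum of $\mathcal L$. Define
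\begin{equation}
 \mathcal F_\ell(\omega,b)=\prod_{|L_j|<\ell^2}\mathcal W(\omega,L_j,b),
\end{equation}
where the eigenvalues $L_j$ of $\mathcal L$ are counted with algebraic multiplicity.

This product is the determinant of $\mathcal W(\omega,\mathcal L,b)$ on the finite-dimensional range of the Riesz projection of the circle, and that projection depends analytically on the parameters \cite{Kato}. Thus $\mathcal F_\ell$ is continuous for $\Im\omega\ge0$ and $0<|\omega|\le\omega_{\max}$, and holomorphic in $\omega$ in the interior. This remains true where angular eigenvalues collide.

By Sec.~V\,A, there is an $\varepsilon>0$ such that $\mathcal F_\ell$ has no zero with $0<|\omega|\le\varepsilon$, for any $b$. Consider the half annulus $\varepsilon\le|\omega|\le\omega_{\max}$, $\Im\omega\ge0$. The function $\mathcal F_\ell$ does not vanish on its inner arc. It does not vanish on the two real segments, by Sec.~IV, or on the outer arc, by Eq.~\eqref{eq:disc}. By the argument principle, the number of zeros inside is independent of $b$. It is zero at $b=0$, and therefore also at the physical value $b=a$.

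Any growing mode would satisfy Eq.~\eqref{eq:disc} and would be a zero of $\mathcal F_\ell$ for large $\ell$. We have therefore proved our main result:

\begin{quote}
\emph{On every admissible geometry \eqref{eq:metric}, the massless scalar wave equation has no mode with $\Im\omega\ge0$. In particular, this holds for the rotating power law KR geometry for all $0<\lambda<2$, all $\Upsilon\ge0$ and all subextremal spins.}
\end{quote}

For $\Upsilon=0$ and for $\lambda=1$, this reproduces the known scalar results for Kerr and Kerr-Newman \cite{Whiting,SR,Civin}, without Whiting's transformation.

\section{Conclusions and perspectives}

We determined where light is trapped relative to the ergoregion of the rotating power law KR geometry, for all $0<\lambda<2$ and $\Upsilon\ge0$. The critical spin is given by Eq.~\eqref{eq:acintro}, and the numerical crossings of Ref.~\cite{HL} are three of its values. The ratio $a_c/M$ falls as the deformation grows, but $a_c/a_e$ rises, and the overlap is lost at $\gamma_*(\lambda)$. In terms of horizon quantities, no admissible geometry develops an overlap earlier than Kerr, which does so at $\Omega_H=2\pi T_H$.

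We also showed that the overlap does not lead to a growing scalar mode. Trapped rays are never superradiant. At finite frequency, the horizon and outgoing solutions cannot match, because their moduli behave oppositely at the radius where $K$ vanishes. The same comparison gives the gain bound \eqref{eq:gain}. Only the inequalities \eqref{eq:A} and \eqref{eq:B} enter the wave analysis, so stability can be tested for other mass functions by checking these two conditions.

Our results concern modes of a massless test field on a fixed subextremal background. They do not establish decay in time, and they do not cover massive fields, extremal horizons or $\Upsilon<0$. For $\lambda=2/3$ and negative $\Upsilon$, growing modes of a spin-two Teukolsky-like operator have been reported numerically \cite{Croti}. Gravitational stability is a separate problem, which requires a rotating two-form that solves the KR field equations together with the metric. A more immediate step is to combine mode stability with the trapping structure of Sec.~III and derive boundedness and decay, as was done for Kerr in Ref.~\cite{DRSR}.

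\begin{thebibliography}{99}
\bibitem{KR} M. Kalb and P. Ramond, Phys. Rev. D \textbf{9}, 2273 (1974).
\bibitem{Altschul} B. Altschul, Q. G. Bailey and V. A. Kosteleck\'y, Phys. Rev. D \textbf{81}, 065028 (2010).
\bibitem{Lessa} L. A. Lessa, J. E. G. Silva, R. V. Maluf and C. A. S. Almeida, Eur. Phys. J. C \textbf{80}, 335 (2020).
\bibitem{Yang} K. Yang, Y.-Z. Chen, Z.-Q. Duan and J.-Y. Zhao, Phys. Rev. D \textbf{108}, 124004 (2023).
\bibitem{Kumar} R. Kumar, S. G. Ghosh and A. Wang, Phys. Rev. D \textbf{101}, 104001 (2020).
\bibitem{GG} M. G\"urses and F. G\"ursey, J. Math. Phys. \textbf{16}, 2385 (1975).
\bibitem{HL} H. Hassanabadi and O. Luongo, \emph{Causal structure and optical signatures of rotating power law Kalb-Ramond geometry}, arXiv:2609.18377.
\bibitem{Padhye} P. Padhye, K. Paithankar and S. Kolekar, \emph{Photon region boundary for stationary axisymmetric black holes}, arXiv:2412.12665.
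\bibitem{Whiting} B. F. Whiting, J. Math. Phys. \textbf{30}, 1301 (1989).
\bibitem{SR} Y. Shlapentokh-Rothman, Ann. Henri Poincar\'e \textbf{16}, 289 (2015).
\bibitem{AMPW} L. Andersson, S. Ma, C. Paganini and B. F. Whiting, J. Math. Phys. \textbf{58}, 072501 (2017).
\bibitem{PV} O. Petersen and A. Vasy, \emph{Dual modes in Kerr spacetimes and the Whiting transform: Mode stability revisited}, arXiv:2608.26034.
\bibitem{Civin} D. Civin, \emph{Quantitative mode stability for the wave equation on the Kerr-Newman spacetime}, arXiv:1405.3620.
\bibitem{Hintz} P. Hintz, \emph{Mode stability for the Klein-Gordon equation on subextremal Kerr-de Sitter spacetimes}, arXiv:2608.25868.
\bibitem{Moschidis} G. Moschidis, \emph{Superradiant instabilities for short-range non-negative potentials on Kerr spacetimes and applications}, arXiv:1608.02041.
\bibitem{Khodadi} M. Khodadi and R. Pourkhodabakhshi, \emph{Superradiance and stability of Kerr black hole enclosed by anisotropic fluid matter}, arXiv:2111.03316.
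\bibitem{Tokgoz} G. Tokg\"oz and \.I. Sakall{\i}, arXiv:2608.00305.
\bibitem{DRSR} M. Dafermos, I. Rodnianski and Y. Shlapentokh-Rothman, Ann. Math. \textbf{183}, 787 (2016).
\bibitem{GPL} A. Grenzebach, V. Perlick and C. L\"ammerzahl, Phys. Rev. D \textbf{89}, 124004 (2014).
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974).
\bibitem{Hartman} P. Hartman, Am. J. Math. \textbf{83}, 154 (1961).
\bibitem{BNV} P. Boonserm, T. Ngampitipan and M. Visser, \emph{Bounding the greybody factors for scalar excitations of the Kerr-Newman spacetime}, arXiv:1401.0568.
\bibitem{HW} J. B. Hartle and D. C. Wilkins, Commun. Math. Phys. \textbf{38}, 47 (1974).
\bibitem{DI} S. L. Detweiler and J. R. Ipser, Astrophys. J. \textbf{185}, 675 (1973).
\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, arXiv:0910.4957.
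\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~VII.
\bibitem{Croti} P. H. Croti Siqueira, R. Dal Bosco Fontana and M. Richartz, \emph{Gravitational mode instabilities in Kerr-like black holes}, arXiv:2611.21735.
\end{thebibliography}

\end{document}
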